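\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath}
\newcommand{\gt}{\tilde g}
\newcommand{\xt}{\tilde t_1}
\newcommand{\xc}{\tilde\chi^0_1}
\newcommand{\met}{E_T^{\rm miss}}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Top jets as a production-independent probe of heavy gluinos with a degenerate stop NLSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gluinos decaying to a top quark and a stop that is degenerate with the
neutralino give two top jets and missing energy. We prove a sharp lower
bound on the missing energy spectrum, and a closed-form lower bound on the
acceptance of this signature, both valid for every production mechanism.
With published background estimates and stated tagging efficiencies, the
projected exclusion reach with 3 ab$^{-1}$ is a gluino mass of
2.7--2.85 TeV, compared with about 2.6 TeV in the CMS projection.
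\end{abstract}
\maketitle

Supersymmetry (SUSY) with conserved $R$-parity provides a dark matter
candidate, and its colored states remain a central target of the Large
Hadron Collider (LHC). A bino-like neutralino ($\xc$) as the lightest SUSY
particle (LSP) usually has too large a relic density. This is cured by
coannihilation if the next-to-lightest particle (NLSP) is a stop ($\xt$)
only a few tens of GeV heavier \cite{coann}. Such a spectrum occurs in the
constrained minimal SUSY model (cMSSM), where the gluino ($\gt$) is about
five times heavier than the stop. The stop is then nearly invisible, and
direct searches stop at masses of about 0.6 TeV \cite{monojet,cms21}.

Gluino decays give another way to find this scenario. Same-sign tops from
$\gt\to t\xt^*,\,\bar t\xt$ were studied in Ref.~\cite{kraml}. Ghosh, Huitu,
Laamanen and Leinonen \cite{ghll} proposed two top-tagged jets with missing
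transverse energy ($\met$). Their simulation gave a reach of 1.7 TeV in the
gluino mass with 33 fb$^{-1}$ at $\sqrt s=14$ TeV. CMS has since searched for
this topology, known as T5ttcc \cite{razor}, and Ref.~\cite{cms21} excludes
gluinos up to 2.15 TeV. The best dedicated projection known to us is that of
CMS for 3 ab$^{-1}$, with exclusion up to about 2.6 TeV and discovery up to
about 2.4 TeV \cite{ftr}. In all of these works the acceptance comes from a
simulation of one production model.

Analytic results are more limited. Distributions of transverse variables
have been derived for parents produced at rest \cite{ggm}. For a single
isotropic decay, certain weighted averages and the position of the energy
peak do not depend on the motion of the parent \cite{boost}. Neither type of
result bounds the fraction of pair events that pass a cut on $\met$.

In this letter, we prove such a bound and show that it cannot be improved.
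We then include the cuts on the two top quarks. The resulting acceptance
holds for any parton densities, any recoil from initial state radiation and
any spin correlation between the gluinos. Finally, we apply it to a signal
region whose background has been estimated in the literature. The
inequalities are exact within the approximations stated below. The mass
reach is a projection, which also depends on tagging efficiencies and
background rates. No simulation is used.

We work at parton level, with narrow gluinos and stops, Born-level gluino
decays and no CP violation in the stop decay. Both tops decay hadronically,
and the selection does not use their charges. Consider a gluino of mass $M$,
momentum $P$ and spin vector $n$, with couplings $y_{L,R}$ to the top and the
stop. Summed over the top spin, its squared decay amplitude is proportional to
\begin{align*}
&(|y_L|^2+|y_R|^2)\,p_t\!\cdot\! P+2m_tM\,{\rm Re}(y_Ly_R^*)\\
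&\qquad\pm(|y_L|^2-|y_R|^2)\,M\,p_t\!\cdot\! n .
\end{align*}
The two signs belong to $t\xt^*$ and $\bar t\xt$. The spin term cancels in
their sum, a known property of Majorana fermions \cite{majorana}. The summed
decay matrix is therefore a multiple of the unit matrix. Hence, for given
gluino momenta, the two decays are independent and isotropic in the gluino
rest frames, whatever the spin state of the pair.

In the gluino rest frame, let $p_*$ be the momentum of the top and of the
stop, and let $E_t$ and $E_s$ be their energies. The invisible products of
the stop carry fractions $x_\pm\le1$ of its light-cone momenta $E_s\pm p_*$.
Their invariant mass is at least $m_{\xc}$, so $x_+x_-\ge r^2$ with
$r=m_{\xc}/m_{\xt}$, and thus $x_+\ge r^2$. Their momentum along the stop
direction is $[x_+(E_s+p_*)-x_-(E_s-p_*)]/2$. For every decay mode of the
stop, the invisible momentum is therefore at least
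\begin{equation}
p=\tfrac12\left[r^2(E_s+p_*)-(E_s-p_*)\right].
\label{pmin}
\end{equation}
In the degenerate limit it equals $p_*$.

Our first result concerns a cut $\met>E_c$ with $0<E_c<2p$. Define
$w=E_c/2p$ and $\lambda=w^2\arccosh(1/w)$. {\em For every distribution of
the two gluino momenta,}
\begin{equation}
{\rm Prob}(\met>E_c)\ \ge\ G(w)\equiv\sqrt{1-w^2}-\lambda .
\label{law}
\end{equation}
{\em Equality holds in the degenerate limit for gluinos with no transverse
momentum.} One extreme configuration thus bounds the whole spectrum from
below. This is not a general property of boosts. We shall see that it is
false for the daughter of a single parent.

To prove Eq.~(\ref{law}), we first reduce the cut to one dimension. For
$u>0$, let $g_u(x)=|x|/\sqrt{x^2-u^2}$ if $|x|>u$, and $g_u(x)=0$ otherwise.
Let ${\bf e}=(\cos\phi,\sin\phi)$. Every transverse vector ${\bf X}$ obeys
the classical Abel identity \cite{math}
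\begin{equation}
\int_0^{2\pi}\frac{d\phi}{2\pi}\,g_u({\bf X}\cdot{\bf e})=
\begin{cases}1,&|{\bf X}|>u,\\ 0,&|{\bf X}|\le u.\end{cases}
\label{abel}
\end{equation}
The second case is immediate. In the first, measure $\phi$ from ${\bf X}$ and
put $z=|{\bf X}|\sin\phi$. The integral becomes
$(2/\pi)\int_0^D dz/\sqrt{D^2-z^2}=1$, where $D^2={\bf X}^2-u^2$.
Since $g_u\ge0$, we may average over the decays before averaging over $\phi$.

Fix the gluino momenta, and let ${\bf U}_i$ be their transverse momenta
divided by $M$. Fix also the rest-frame energy $\omega_i$ and momentum
$p_i\ge p$ of each invisible system. In the rest frame of gluino $i$, the
unit spacelike vector ${\bf e}$ has a spatial part of length
$c_i=\sqrt{1+({\bf U}_i\cdot{\bf e})^2}$. The invisible transverse momenta
${\bf k}_i$ therefore satisfy
\begin{equation}
{\bf k}_i\cdot{\bf e}=\omega_i\,{\bf U}_i\cdot{\bf e}+p_ic_i\,\xi_i .
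\label{proj}
\end{equation}
By isotropy, $\xi_1$ and $\xi_2$ are independent and uniform on $[-1,1]$.
Let $a\le a'$ be the two numbers $p_ic_i$. Then
$({\bf k}_1+{\bf k}_2)\cdot{\bf e}=a\xi+Y$. Here $\xi$ is uniform on
$[-1,1]$, and $Y$ is independent of $\xi$ and uniform on some interval of
length $2a'$.

The primitive of $g_{E_c}$ is the odd function $s(x)=x\sqrt{1-E_c^2/x^2}$
for $|x|>E_c$, with $s(x)=0$ otherwise. Averaging over $\xi$ at $Y=y$ gives
the even function
\begin{equation}
h(y)=\frac{s(y+a)-s(y-a)}{2a}.
\end{equation}
Put $v=E_c/2a$, $v'=E_c/2a'$ and $H=s(2a)/2a=\sqrt{1-v^2}$. Note that
$v'\le v\le w$. The ratio $s(x)/x$ is nondecreasing for $x>0$, which has two
consequences. (i) For $0\le y\le a$,
$2ah(y)=s(a+y)+s(a-y)\le2aH$. (ii) For $y>a$,
$h(y)\ge s(y+a)/(y+a)\ge H$. Thus $h-H$ is nonpositive on $[-a,a]$ and
nonnegative outside. The density of $Y$ is at most $1/2a'$. As in the bathtub
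principle \cite{math}, it follows that
\begin{align}
\langle h(Y)\rangle&\ge H+\frac1{2a'}\int_{-a}^{a}[h(y)-H]\,dy\nonumber\\
&=\sqrt{1-v^2}-v'v\arccosh(1/v),
\label{bath}
\end{align}
where we used $\int_{-a}^a h\,dy=a^{-1}\int_0^{2a}s\,dx=2aG(v)$.

At fixed $v'$, the derivative of the last line of Eq.~(\ref{bath}) with
respect to $v$ is $-(v-v')/\sqrt{1-v^2}-v'\arccosh(1/v)$. It is negative for
$v'\le v<1$, so we may replace $v$ by $w$. Moreover, $v'\le w/c$ with
$c=\max(c_1,c_2)$. We obtain
\begin{equation}
\left\langle g_{E_c}\big(({\bf k}_1+{\bf k}_2)\cdot{\bf e}\big)\right\rangle
\ge G(w)+\lambda\left(1-\frac1c\right).
\label{strong}
\end{equation}
The last term is nonnegative. Averaging over $\phi$, $\omega_i$, $p_i$ and
the gluino momenta proves Eq.~(\ref{law}). If ${\bf U}_i=0$ and $p_i=p$, then
$a=a'=p$ and $Y$ is uniform on $[-p,p]$, so every step is an equality.

We now require in addition that both tops have $p_T>p_c$, where $0<p_c<p_*$.
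Write $p_*=m_t\sinh\eta_*$ and $p_c=m_t\sinh\eta_c$, and define
\begin{equation}
\begin{gathered}
b=\tanh(\eta_*-\eta_c),\\
F=\sqrt{E_tb/p_*},\qquad F_0=\sqrt{1-p_c^2/p_*^2}.
\end{gathered}
\end{equation}
Our second result is the following. {\em For every distribution of the gluino
momenta, the fraction $A$ of events with two such tops and $\met>E_c$
satisfies}
\begin{equation}
A\ge G(w)+F^2-1+\min\left\{\tfrac12\lambda b^2,\ 2F(F_0-F)\right\}.
\label{acc}
\end{equation}

For the proof, consider one gluino and put
$\tau=|{\bf U}_i\cdot{\bf e}|/c_i$, so that $1/c_i=\sqrt{1-\tau^2}$. Up to an
overall sign, the projection of the top momentum on ${\bf e}$ is uniform
between $c_i(E_t\tau-p_*)$ and $c_i(E_t\tau+p_*)$. Let $f(\tau)$ be the
average of $g_{p_c}$ over this interval. By Eq.~(\ref{abel}), the probability
that the top passes its cut is the $\phi$ average of $f$.

The lower end of the interval equals $m_t\sinh({\rm artanh}\,\tau-\eta_*)$.
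It increases with $\tau$, and it passes $-p_c$ at $\tau=b$ and $+p_c$ at
$\tau=d\equiv\tanh(\eta_*+\eta_c)$. Define
\begin{align*}
R_\pm&=(p_*\pm E_t\tau)^2-p_c^2(1-\tau^2)\\
&=(E_t^2+p_c^2)(b\pm\tau)(d\pm\tau).
\end{align*}
There are three cases. (i) For $\tau\le b$,
$f=(\sqrt{R_+}+\sqrt{R_-})/2p_*$, and hence
\begin{equation}
f^2=\frac{E_t^2+p_c^2}{2p_*^2}
\left[bd+\tau^2+\sqrt{(b^2-\tau^2)(d^2-\tau^2)}\right].
\end{equation}
This is concave in $\tau^2$, and its initial slope has the sign of
$1-(b^2+d^2)/2bd<0$. Thus $f$ is also concave and decreasing in $\tau^2$. Its
end values are $f(0)=F_0$ and $f(b)=F$, the latter because
$R_+-R_-=4p_*E_t\tau$. (ii) For $b\le\tau\le d$, $f=\sqrt{R_+}/2p_*$ is
increasing, so $f\ge F$. (iii) For $\tau\ge d$, the whole interval lies above
$p_c$, so $f\ge1$. In all three cases
\begin{equation}
f(\tau)\ge F_0-\kappa\min(\tau^2,b^2),\qquad \kappa=\frac{F_0-F}{b^2}.
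\label{chord}
\end{equation}
Case (i) also shows that a small transverse boost {\em lowers} the
probability for a single daughter to pass a $p_T$ cut, as stated above.

For fixed gluino momenta, let $\zeta\in[0,b^2]$ be the $\phi$ average of
$\min[b^2,\max(\tau_1^2,\tau_2^2)]$. Since $1-\sqrt{1-\tau^2}\ge\tau^2/2$,
Eq.~(\ref{strong}) gives ${\rm Prob}(\met>E_c)\ge G+\lambda\zeta/2$. By
Eq.~(\ref{chord}) and independence, both tops pass with probability at least
\[
[F+\kappa(b^2-\zeta)]^2\ge F^2+2F\kappa(b^2-\zeta).
\]
The probability that two conditions hold together is at least the sum of
their probabilities minus one. Therefore
\[
A\ge G+F^2-1+\tfrac12\lambda\zeta+2F\kappa(b^2-\zeta).
\]
The right side is linear in $\zeta$, so its minimum is at $\zeta=0$ or
$\zeta=b^2$. This proves Eq.~(\ref{acc}).

\begin{table}
\caption{Signal at $\sqrt s=14$ TeV for $m_{\xt}=M/5$,
$m_{\xt}-m_{\xc}=35$ GeV and $m_t=173$ GeV. Masses and momenta are in TeV.
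$A_{\rm min}$ is the bound (\ref{acc}) for $p_c=0.5$ TeV and $E_c=0.6$ TeV.
The last two columns give the corresponding events in 3 ab$^{-1}$.}
\label{signal}
\begin{ruledtabular}
\begin{tabular}{c|c|cc|ccc|cc}
$M$ & $\sigma$ (fb) & $p_*$ & $p$ & $G$ & $F^2$ & $A_{\rm min}$ & WP1 & WP2\\\hline
2.4 & 0.259 & 1.145 & 0.978 & 0.778 & 0.675 & 0.491 & 30 & 62\\
2.6 & 0.100 & 1.242 & 1.073 & 0.808 & 0.716 & 0.562 & 13 & 27\\
2.8 & 0.039 & 1.338 & 1.169 & 0.832 & 0.750 & 0.620 & 5.7 & 11.6\\
3.0 & 0.015 & 1.435 & 1.265 & 0.852 & 0.779 & 0.667 & 2.3 & 4.8\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the numerical results, we select events with no isolated lepton, two
top-tagged jets with $p_T>500$ GeV, and $\met>600$ GeV. These cuts are close
to those of Ref.~\cite{ghll}, and Stolarski \cite{stolarski} has estimated
their background at 14 TeV for direct stop searches. As in the T5ttcc model,
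we take the other squarks to be decoupled, every gluino to decay to a top and
a stop, and $\xt\to c\xc$. Table~\ref{signal} shows that at least 62\% of the
hadronic events pass the kinematic cuts at $M=2.8$ TeV. The bound depends
little on the stop mass. It is still 0.56 for $m_{\xt}=1$ TeV, well above the
direct limits.

The gluino pair cross-sections at 13 TeV are 0.356, 0.128, 0.046 and 0.017 fb
for $M=2.2$, 2.4, 2.6 and 2.8 TeV \cite{xsec}. Dimensional analysis gives
$\sigma_{14}(M)=(13/14)^2\sigma_{13}(13M/14)$, up to small logarithmic
corrections. In the range of interest this is
\begin{equation}
\sigma_{14}\simeq0.10\ {\rm fb}\times
\exp\left[-\frac{M-2.6\ {\rm TeV}}{0.21\ {\rm TeV}}\right].
\end{equation}
Suppose that a pair of hadronic tops above $p_c$ is tagged with probability
at least $\epsilon_{tt}$. Losses from overlapping or very forward jets must
be counted in $\epsilon_{tt}$. With a hadronic branching fraction of 0.45 and
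an integrated luminosity $L$, the number of signal events obeys
$N_S\ge0.45\,\epsilon_{tt}A_{\rm min}\sigma L$.

Ref.~\cite{stolarski} finds two main Standard Model backgrounds at leading
order. After the kinematic cuts, $t\bar tZ$ has a cross-section of 140 ab,
to be multiplied by the branching fractions 0.20 and 0.46 for $Z\to\nu\bar\nu$
and for hadronic tops. Top pairs with one $\tau$ decay and an extra hard jet
contribute about 100 ab, and need one true and one false top tag.

We consider two working points (WP). WP1 is that of Ref.~\cite{stolarski}. It
has a top-tagging efficiency of 50\%, a mistag rate of 5\% and a $b$-tag of
efficiency 70\%. Thus $\epsilon_{tt}=0.175$, and the published background is
$2.2+1.7$ ab, or $N_B\simeq12$ events in 3 ab$^{-1}$. WP2 represents a modern
tagger that already uses secondary vertices, so there is no separate $b$-tag.
We take the 0.5\% mistag rate of Ref.~\cite{cms21} and assume an efficiency
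of 60\%. Then $\epsilon_{tt}=0.36$, and the background is $4.6+0.3$ ab, or
$N_B\simeq15$.

These background estimates are crude. They omit higher orders and $Z+$jets
events with two false tags. To gauge the latter, we note that the ATLAS
monojet sample \cite{monojet} has about $2\times10^4$ events with
$\met>600$ GeV in 139 fb$^{-1}$. This corresponds to roughly $6\times10^5$
events in 3 ab$^{-1}$ at 14 TeV. At WP2 they would give about 15 double tags
even if every one had two jets above 500 GeV. We therefore also give results
with the WP2 background doubled and quadrupled. The quadrupled case has about
the same variance as the doubled one with a 20\% systematic uncertainty.

\begin{table}
\caption{Signal events needed for 95\% C.L. exclusion ($S_{95}$) and for
$5\sigma$ discovery ($S_{5\sigma}$), and the projected gluino mass reach in
TeV with 3 ab$^{-1}$.}
\label{reach}
\begin{ruledtabular}
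\begin{tabular}{l|c|cc|cc}
 & $N_B$ & $S_{95}$ & Exclusion & $S_{5\sigma}$ & Discovery\\\hline
WP1 & 12 & 8.7 & 2.70 & 21 & 2.49\\
WP2 & 15 & 9.4 & 2.85 & 23 & 2.64\\
WP2, $2N_B$ & 30 & 12.6 & 2.78 & 31 & 2.57\\
WP2, $4N_B$ & 60 & 17.0 & 2.71 & 43 & 2.49\\\hline
CMS \cite{ftr} & & & 2.6 & & 2.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{reach} gives the reach. The expected exclusion uses the Poisson
${\rm CL}_s$ condition \cite{stat},
\[
\frac{{\rm Prob}(n\le N_B\,|\,N_B+S_{95})}{{\rm Prob}(n\le N_B\,|\,N_B)}=0.05 .
\]
For discovery we solve $2[(S+N_B)\ln(1+S/N_B)-S]=25$ \cite{stat}. All four
cases go beyond the CMS projection. At WP2, the exclusion reach falls to
2.6 TeV only if the background is about 170 events, eleven times the nominal
value. As a check on the signal normalization, we apply WP2 to 137 fb$^{-1}$
at 13 TeV. For $M=2.2$ TeV, Eq.~(\ref{acc}) gives $A_{\rm min}=0.40$, and
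hence 3.2 signal events. A nearly background-free search would lose
sensitivity at about this mass, close to the actual limit of
Ref.~\cite{cms21}.

The CMS projection is extrapolated from a full experimental analysis, whereas
ours omits gluon radiation in the decays, hadronization and detector
resolution. A 20\% loss of signal from these effects would lower the reach by
0.05 TeV. Table~\ref{reach} does not change any observed limit. In the strict
cMSSM, the direct stop limits already correspond to gluino masses of about
3 TeV. The top-jet search adds coverage where the stop is heavier than
$M/5$, and it tests the gluino itself.

To summarize, we have proved that the $\met$ spectrum of two isotropically
decaying gluinos is bounded below by the function $G(w)$ for every production
mechanism, and that this bound is sharp. It leads to a closed-form lower bound
on the acceptance of two top jets plus $\met$ in the degenerate stop-NLSP
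scenario. With the stated tagging and background inputs, this signature can
exclude gluinos up to 2.7--2.85 TeV and discover them up to 2.5--2.6 TeV with
3 ab$^{-1}$ at the 14 TeV LHC.

\end{document}
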